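\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\ep{\epsilon}
\def\Lie{\mathcal{L}}
\def\dv{\operatorname{div}}
\def\tr{\operatorname{tr}}
\def\D{\mathcal{D}}
\def\U{\mathcal{U}}

\begin{document}

\title{The First Law of Isolated Horizons without Axial Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Noether variation of energy is studied on the space of all isolated horizons of
Einstein-Maxwell theory with spherical sections and no magnetic charge. No symmetry is assumed and
no vector field is kept fixed on the horizon. An evolution determined by the horizon geometry is
shown to be Hamiltonian only if its rotational part preserves the area form and the vorticity.
Conversely, the first law holds whenever a rotation preserves these two quantities, even if it is
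not an isometry. This covers all rigidly rotating horizons. It also covers an open set of horizons
with arbitrary metric, whose angular momentum is given by an explicit formula. This open set is
the largest possible, and it contains the Kerr horizon exactly when $0<|a|<M/\sqrt2$. If
differential rotation is allowed, a first law holds on every horizon, with an energy that equals
the mass on the whole Kerr-Newman family.
\end{abstract}

\section{Introduction}

In \cite{AFR} Allemandi, Francaviglia and Raiteri used Noether's theorem to define the variation
of energy in Einstein-Maxwell theory. On a rigidly rotating horizon they obtained the first law
\begin{equation}
\delta E_\Delta=\frac{\kappa_0}{8\pi}\,\delta A_\Delta+\Omega\,\delta J_\Delta
+\Phi\,\delta Q_\Delta , \label{first}
\end{equation}
in agreement with Ashtekar, Beetle and Lewandowski \cite{ABL} and with Booth \cite{Booth}. Rigid
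rotation means that the metric and all the other horizon fields have a common axial symmetry, and
an arbitrarily small perturbation destroys this property. Our aim is to determine how much of it
the first law needs.

Several extensions are known. Czuchry, Jezierski and Kijowski \cite{CJK} gave the Hamiltonian
boundary terms for a general null boundary and deduced (\ref{first}) in the stationary vacuum case.
Korzy\'nski, Lewandowski and Paw{\l}owski \cite{KLP} obtained a vacuum first law without symmetry
by fixing one vector field on the horizon manifold for all solutions. Their angular momentum then
depends on how each horizon is placed with respect to that field. Rotation fields that are
determined by the geometry have been defined through approximate Killing vectors \cite{CW} and
through the conformal structure \cite{Korz,AKKL}. Ashtekar, Paraizo and Shu \cite{APS} recently
used the conformal approach to extend their first law to uncharged horizons without symmetry. A
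balance law of a different kind, for the Hawking energy of a marginal surface, is given in
\cite{Torres}.

One would like the evolution field to be determined by the horizon, and the variation of energy to
be integrable for \emph{all} variations of the horizon. As we shall see, no rotation field built
from the metric and finitely many moments of the rotation form can meet both requirements. They
can be met in another way. Let $\ep$ be the area form of a section and let $w$ be the vorticity of
the angular momentum one-form; in vacuum $w=\pm\,\mathrm{Im}\Psi_2/4\pi$. We prove the following.
\begin{itemize}
\item Integrability forces the rotational part of the evolution to preserve $\ep$ and $w$
(Theorem \ref{T1}).
\item The law (\ref{first}) holds whenever an axial field preserves $\ep$ and $w$. The metric need
not be invariant, and the field may vary with the horizon (Theorem \ref{T2}).
\item Such a field exists, and is unique up to sign, on the open set $\U$ where $w$ has just two
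critical points, both non-degenerate. There
\begin{equation}
J_\Delta=\frac1{8\pi}\oint\!\oint|w(P)-w(P')|\,\ep_P\,\ep_{P'} . \label{gini}
\end{equation}
A uniformly rotating evolution extends to a Hamiltonian one on all nearby horizons if and only if
the horizon belongs to $\U$ (Theorem \ref{T3}). For Kerr this means $0<|a|<M/\sqrt2$.
\item With differential rotation, there is a first law on the space of all horizons whose energy
is the mass on every Kerr-Newman horizon (Theorem \ref{T4}).
\end{itemize}

The boundary term from which we start is known \cite{AFR,Booth,CJK}. The point of view is borrowed
from two sources. Donnelly, Freidel, Moosavian and Speranza \cite{DFMS} showed that the invariants
(Casimirs) of the gravitational charges on a sphere are the area and the invariants of the
vorticity under area-preserving maps, such as the enstrophies. In fluid mechanics, Casimirs are
routinely matched to the angular momentum of a zonal flow, and the matching fails where the
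vorticity gradient vanishes \cite{Shepherd}. To our knowledge these ideas have not been used to
settle the integrability problem for isolated horizons, and Theorems \ref{T1}--\ref{T4} are new.

The paper is organized as follows. Section 2 fixes the framework. Sections 3 and 4 compute the
gravitational and electromagnetic parts of the variation of energy. Section 5 treats uniformly
rotating evolutions and the Kerr-Newman family. Section 6 treats arbitrary horizons, and Section 7
contains the conclusions.

\section{Geometric framework}

All fields are smooth, $G=c=1$, and the signature is $(-+++)$. Let $\Delta\simeq S^2\times\mathbb R$
be a null hypersurface, and let $\Sigma$ be a spacelike hypersurface whose inner boundary $S$ is a
section of $\Delta$. We write $u$ for the future unit normal of $\Sigma$, and $n$ for the unit
normal of $S$ pointing into $\Sigma$. The metrics of $\Sigma$ and $S$ are $h_{ij}$ and $q_{AB}$,
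the area form of $S$ is $\ep$, and $\oint$ denotes integration over $S$.

The evolution field $\xi=Nu+\beta$ is tangent to $\Delta$. Hence on $S$
\begin{equation}
\xi=l-W,\qquad l=N(u+n),\qquad \beta=Nn-W, \label{xi}
\end{equation}
where $l$ is a null normal of $\Delta$ and $W$ is tangent to $S$. We allow $\xi$ to depend on the
solution.

In \cite{AFR}, following Regge and Teitelboim \cite{RT}, the Noether charge is corrected so that
the variation of the Hamiltonian is a pure volume integral. The symplectic form is then the
canonical one on $\Sigma$, with no surface term. This prescription can be stated as follows. Let
$H_G+H_M$ be the gravitational and Maxwell constraints smeared with $\xi$. Its variation consists
of a volume integral, which gives Hamilton's equations, a term at the outer boundary, and a term
\[
\alpha=\alpha_G+\alpha_M
\]
at $S$. The one-form $\alpha$ is the variation of the horizon energy. Variations of $\xi$ multiply
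the constraints and do not contribute on shell. With the usual conditions at the outer boundary,
the evolution has a Hamiltonian when $\alpha=\delta E_\Delta$ for some function $E_\Delta$. We need
$\alpha$ for arbitrary $W$, so we derive it in full.

\section{General Relativity}

Set $K_{ij}=h_i^\mu h_j^\nu\nabla_\mu u_\nu$, $P_{ij}=K_{ij}-Kh_{ij}$ and
$\pi^{ij}=\sqrt h\,P^{ij}$. Let $k_{AB}=D_An_B$, with trace $k$, and let $\tau=q^{AB}K_{AB}$. The
null second fundamental form of $S$ is $\chi_{AB}=K_{AB}+k_{AB}$, with trace $\theta=\tau+k$. We
also define
\[
\omega_A=K_{Ai}n^i,\qquad \kappa=n(N)+NK_{ij}n^in^j .
\]
Here $\omega$ is the rotation one-form of $u+n$. Tilting $\Sigma$ about $S$ changes it to
$\omega+df$, with $f$ arbitrary. Since $n(N)$ is at our disposal, $\kappa$ is a free function on
$S$. One has $\nabla_ll=(\kappa+l(\ln N))\,l$, so $\kappa$ is the surface gravity of $l$ when
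$l(N)=0$.

\subsection{Variation of the Hamiltonian}

The gravitational constraints give
\[
16\pi H_G=\int_\Sigma\Big\{N\Big[\frac{\pi^{ij}\pi_{ij}-\frac12(\tr\pi)^2}{\sqrt h}
-\sqrt h\,R(h)\Big]-2\beta^iD_j\pi^j_i\Big\}\,d^3x .
\]
The outward normal of $\Sigma$ at $S$ is $-n$. Put $Y_A=\delta h_{Ai}n^i$. Two integrations by
parts in the curvature term leave
\[
\oint\big[Nn^i(D^j\delta h_{ij}-D_i\tr\delta h)-Y(N)+n(N)q^{AB}\delta q_{AB}\big]\ep .
\]
The variation of the mean curvature obeys
$n^i(D^j\delta h_{ij}-D_i\tr\delta h)=-2\delta k-k^{AB}\delta q_{AB}-\dv Y$. The last integral is
therefore
\begin{equation}
\oint\big[-N(2\delta k+k^{AB}\delta q_{AB})\ep+2n(N)\,\delta\ep\big]. \label{b1}
\end{equation}

The shift term leaves $\oint[-NP^{ij}\delta h_{ij}\,\ep+2\beta^i\delta(P_{ij}n^j\ep)]$. We insert
\begin{gather*}
P_{ij}n^j=\omega_i-\tau n_i,\qquad \delta n^i=-\tfrac12\delta h_{nn}n^i-Y^i,\\
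P^{ij}\delta h_{ij}=-\tau\,\delta h_{nn}+2\omega(Y)+\big(K^{AB}-(\tau+K_{nn})q^{AB}\big)\delta q_{AB}.
\end{gather*}
The terms in $\delta h_{nn}$ and $Y$ cancel, and there remains
\begin{equation}
\oint\big[-N(2\delta\tau+K^{AB}\delta q_{AB})\ep+2NK_{nn}\,\delta\ep
-2W^A\delta(\omega_A\ep)\big]. \label{b2}
\end{equation}
The sum of (\ref{b1}) and (\ref{b2}) gives
\begin{equation}
\alpha_G=\frac1{8\pi}\oint\Big[\kappa\,\delta\ep-W^A\delta(\omega_A\ep)
-N\big(\delta\theta+\tfrac12\chi^{AB}\delta q_{AB}\big)\ep\Big]. \label{aG}
\end{equation}

\section{Electromagnetic field}

\subsection{Einstein-Maxwell theory}

As in \cite{AFR}, the magnetic charge vanishes and $F=dA$. Let $\mathcal E_i=F_{i\mu}u^\mu$ be the
electric field and $\Pi^i=-\sqrt h\,\mathcal E^i/4\pi$ the momentum. Then
\[
H_M=\int_\Sigma\Big\{\frac{N\sqrt h}{8\pi}\Big(\mathcal E^i\mathcal E_i
+\tfrac12F^{ij}F_{ij}\Big)+\Pi^i\beta^jF_{ji}-A(\xi)\,\partial_i\Pi^i\Big\}\,d^3x .
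\]
Let $\hat A$ be the pullback of $A$ to $S$, and put $\sigma=\mathcal E_in^i$ and $\Phi=-A(l)$. The
variation of $H_M$ leaves at $S$ the term
\[
-\frac1{4\pi}\oint\big[(NF_{nB}-N\mathcal E_B-\sigma W_B)\,q^{BC}\delta\hat A_C\,\ep
+A(\xi)\,\delta(\sigma\ep)\big].
\]
Since $N(F_{nB}-\mathcal E_B)=l^\mu F_{\mu B}$ and $A(\xi)=-\Phi-\hat A(W)$, this is
\begin{equation}
\alpha_M=\frac1{4\pi}\oint\big[\Phi\,\delta(\sigma\ep)+W^B\delta(\hat A_B\sigma\ep)
-l^\mu F_{\mu B}\,q^{BC}\delta\hat A_C\,\ep\big]. \label{aM}
\end{equation}

\subsection{Energy and boundary conditions}

From now on $\Delta$ is a non-expanding horizon in every solution considered. This includes weakly
isolated and isolated horizons. The field equations then give $\chi_{AB}=0$ and
$l^\mu F_{\mu B}=0$ \cite{ABL}, so the last terms in (\ref{aG}) and (\ref{aM}) vanish.

We fix the electromagnetic gauge on $S$ by $\dv\hat A=0$. On a sphere this determines $\hat A$
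uniquely and places no restriction on $F$. Along $\xi$ we have $\dot q=-\Lie_Wq$ and
$\dot{\hat A}=-\Lie_W\hat A-d\Phi$. The gauge is thus preserved when $\Phi$ is constant on $S$,
which we assume, as in \cite{AFR,ABL}. Define
\begin{equation}
A_\Delta=\oint\ep,\qquad Q_\Delta=\frac1{4\pi}\oint\sigma\ep,\qquad
j=\frac{2\sigma\hat A-\omega}{8\pi},\qquad dj=w\,\ep . \label{defs}
\end{equation}
We call $w$ the \emph{vorticity}. It has zero mean and does not depend on the section or on the
tilt of $\Sigma$. Adding (\ref{aG}) and (\ref{aM}), we obtain
\begin{equation}
\alpha=\oint\Big[\frac\kappa{8\pi}\,\delta\ep+W^B\delta(j_B\ep)\Big]+\Phi\,\delta Q_\Delta .
\label{alpha}
\end{equation}
We shall often use the following identity, valid for a one-form $\gamma$ and a function $f$:
\begin{equation}
\oint\gamma(X)\,\ep=\oint\gamma\wedge df=\oint f\,d\gamma\qquad\text{if}\quad i_X\ep=df .
\label{parts}
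\end{equation}

\section{Weakly axial horizons}

\subsection{Geometry of horizons}

\begin{definition}
The space $\D$ of horizon data consists of all $D=(q,\omega,\sigma,\hat A)$ on $S$ with
$\dv\hat A=0$. It carries the $C^\infty$ topology. A subset is called invariant if it is preserved
by the orientation-preserving diffeomorphisms of $S$ and by the tilts $\omega\mapsto\omega+df$.
\end{definition}

These data are free: each $D$ occurs on a non-expanding horizon of a local Einstein-Maxwell
solution, obtained from a characteristic initial value problem \cite{Racz,LP}. Formula
(\ref{alpha}) involves only $D$ and $\delta D$, so we may work on $\D$. All the theorems below also
hold, with the same proofs, on the vacuum subspace $\sigma=\hat A=0$.

\begin{definition}
An evolution on an open invariant set $\mathcal O\subset\D$ is an assignment
$D\mapsto(W,\kappa,\Phi)$ that maps smooth families to smooth families. It is \emph{geometric} if
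it commutes with orientation-preserving diffeomorphisms and $W$ is unchanged by tilts. It is
\emph{Hamiltonian} if there is a function $E_\Delta$ on $\mathcal O$ such that
$\alpha=\delta E_\Delta$ along every smooth family.
\end{definition}

A vector field $\varphi$ on $S$ is \emph{axial} if it generates an effective action of
$\mathbb R/2\pi\mathbb Z$. Such an action is conjugate to the rotations of a round sphere. Thus
$\varphi$ has two zeros, its linearization at each has determinant $1$, and all its other orbits
have least period $2\pi$.

\begin{definition}
A horizon is \emph{weakly axial} if there is an axial field $\varphi$ with
$\Lie_\varphi\ep=0$ and $\varphi(w)=0$. Its angular momentum is then
$J_\Delta=\oint j(\varphi)\,\ep$. A horizon is \emph{dipolar} if $w$ has exactly two critical
points, both non-degenerate. The set of dipolar horizons is denoted by $\U$.
\end{definition}

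The symmetry of a rigidly rotating horizon preserves $q$, $\omega$, $\sigma$ and $d\hat A$, and
hence also $\hat A$. Such a horizon is weakly axial, and $J_\Delta$ is the angular momentum of
\cite{AFR,ABL}. The set $\U$ is open and invariant, and every metric $q$ occurs in it. A generic
dipolar horizon therefore has no Killing vector on its sections.

\begin{lemma}\label{L1}
Every dipolar horizon is weakly axial. Its axial field is unique up to sign and is given by
\begin{equation}
i_\varphi\ep=\frac{dm}{2\pi},\qquad m(P)=\mathrm{Area}\{P':w(P')<w(P)\}. \label{phi}
\end{equation}
This field depends smoothly on $D$, and $J_\Delta$ is given by (\ref{gini}). Moreover $J_\Delta$ is
the maximum of $\oint j(\varphi')\ep$ over all area-preserving axial fields $\varphi'$.
\end{lemma}

\begin{proof}
We follow the usual construction of action variables (compare \cite{CV}). Take a smooth family of
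dipolar data with parameter $s$. By Morse theory each regular level of $w$ is a single circle, and
away from the critical points $m$ is smooth in $(P,s)$ with $dm\neq0$. Near the minimum, the Morse
lemma gives coordinates $z$, smooth in $s$, in which $w=w_{\min}+|z|^2$ and $\ep=g_s(z)\,d^2z$. At
a point with $|z|=\rho$ we have
\[
m=\rho^2\int_{|z'|<1}g_s(\rho z')\,d^2z' .
\]
The right side is smooth and even in $\rho$, so it is a smooth function of $(\rho^2,s)$
\cite{Whitney}. The maximum is treated in the same way. Hence $m$ and $\varphi$ are smooth in
$(P,s)$, and $\varphi$ preserves $\ep$ and $w$.

If an orbit has period $T$, the area between it and a neighbouring orbit is $T\,dm/2\pi$. By the
definition of $m$ this area is $dm$, so $T=2\pi$ and $\varphi$ is axial. Any other field preserving
$\ep$ and $w$ equals $f(m)\varphi$ away from the critical points, and it is axial only if $f=\pm1$.

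By (\ref{parts}),
\[
J_\Delta=\frac1{2\pi}\oint m\,w\,\ep=\frac1{4\pi}\oint\!\oint\max\{w(P),w(P')\}\,\ep_P\,\ep_{P'} .
\]
Since $2\max\{w,w'\}=w+w'+|w-w'|$ and $w$ has zero mean, this is (\ref{gini}).

The last claim is the Hardy-Littlewood rearrangement inequality. Write $i_{\varphi'}\ep=dm'/2\pi$
with $\min m'=0$. Because the period is $2\pi$, the set $\{m'>t\}$ has area $A_\Delta-t$. Also
\[
\oint j(\varphi')\ep=\frac1{2\pi}\int_0^{A_\Delta}dt\int_{\{m'>t\}}w\,\ep .
\]
Among all sets of area $A_\Delta-t$, the inner integral is largest on $\{m>t\}$.
\end{proof}

\subsection{Integrability conditions}

\begin{theorem}\label{T1}
Every geometric Hamiltonian evolution satisfies
\begin{equation}
\Lie_W\ep=0,\qquad W(w)=0,\qquad d\kappa=-8\pi\Lie_Wj . \label{nec}
\end{equation}
Its energy is invariant under orientation-preserving diffeomorphisms and under tilts.
\end{theorem}

\begin{proof}
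The group of orientation-preserving diffeomorphisms of $S^2$ is connected \cite{Smale} and equal to
its commutator subgroup \cite{Thurston}. Each element $g$ preserves $\alpha$, so
$c(g)=E_\Delta(g^*D)-E_\Delta(D)$ is constant along smooth families of $D$. In particular it is
constant on each orbit of the group. On an orbit we thus have $c(gg')=c(g)+c(g')$, which forces
$c=0$.

It follows that $\alpha$ vanishes on $\delta D=\Lie_ZD$ for every vector field $Z$. For this
variation $\delta Q_\Delta=0$, and integration by parts in (\ref{alpha}) gives
\[
0=\oint\Big[-\frac{Z(\kappa)}{8\pi}+j([W,Z])\Big]\ep
=-\oint\Big(\frac{d\kappa}{8\pi}+\Lie_Wj+(\dv W)\,j\Big)(Z)\;\ep .
\]
Therefore
\begin{equation}
d\kappa+8\pi\big(\Lie_Wj+(\dv W)\,j\big)=0. \label{stab}
\end{equation}
A tilt adds an arbitrary exact form $df$ to $j$ and leaves $W$ unchanged. Take the exterior
derivative of (\ref{stab}) before and after the tilt and subtract. This gives
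$d(\dv W)\wedge df=0$ for all $f$. So $\dv W$ is constant, and it vanishes because its integral
does.

Now (\ref{stab}) is the third equation in (\ref{nec}), and its exterior derivative is the second.
Finally, on the tilt $\delta j=df$ we have $\alpha=\oint W(f)\ep=0$.
\end{proof}

\begin{corollary}\label{C1}
Suppose that in a geometric Hamiltonian evolution $W$ depends on $\omega$ only through finitely
many linear functionals, which may depend on the other data. Then $W=0$.
\end{corollary}

\begin{proof}
The one-forms $\gamma$ annihilated by these functionals form a subspace of finite codimension.
Replacing $\omega$ by $\omega+s\gamma$ does not change $W$, so Theorem \ref{T1} gives
$W(d\gamma/\ep)=0$ on this subspace. But the operator $\gamma\mapsto W(d\gamma/\ep)$ has infinite
rank unless $W=0$.
\end{proof}

The rotation fields of \cite{CW} and \cite{Korz} are of this type. A first law built on them can
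therefore hold only for restricted variations, for instance those that keep the field fixed as in
\cite{KLP}.

\subsection{Energy for weakly axial horizons}

We now prove the converse for uniform rotation. A bar denotes the average of a tensor field over
the flow of $\varphi$.

\begin{theorem}\label{T2}
Let $(D_s,\varphi_s)$ be a smooth family of weakly axial horizons with their axial fields. Given
constants $\kappa_0,\Omega,\Phi$, which may depend on $s$, set
\begin{equation}
W=\Omega\varphi,\qquad
\kappa=\kappa_0-8\pi\Omega\big(j(\varphi)-\overline{j(\varphi)}\,\big). \label{evol}
\end{equation}
Then
\[
\alpha=\frac{\kappa_0}{8\pi}\,\delta A_\Delta+\Omega\,\delta J_\Delta+\Phi\,\delta Q_\Delta .
\]
In particular, let $\mathsf E(A_\Delta,J_\Delta,Q_\Delta)$ be any smooth function, and let
$\kappa_0/8\pi$, $\Omega$, $\Phi$ be its partial derivatives. Then (\ref{first}) holds with
$E_\Delta=\mathsf E$. With the field (\ref{phi}), this defines a geometric Hamiltonian evolution on
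the whole of $\U$.
\end{theorem}

\begin{proof}
We must control the term $\oint j(\delta\varphi)\ep$ in $\delta J_\Delta$. Since $dj$ is invariant,
$j=\bar j+d\psi$ for some function $\psi$, and $\varphi(\psi)=j(\varphi)-\overline{j(\varphi)}$.

Let $R^s_t$ be the flow of $\varphi_s$. Differentiating the flow equation with respect to $s$ gives
\[
(dR^s_t)^{-1}\,\partial_sR^s_t=\int_0^t(R^s_{t'})^*\delta\varphi\,dt' .
\]
As $R^s_{2\pi}$ is the identity for all $s$, we get $\overline{\delta\varphi}=0$. The invariance of
$\bar j$ and $\ep$ then yields
\[
\oint\bar j(\delta\varphi)\,\ep=\oint\bar j(\overline{\delta\varphi})\,\ep=0 .
\]
Next, $\oint\varphi_s(\psi)\ep_s=0$ for every $s$ and every fixed function $\psi$. Its derivative is
\[
\oint d\psi(\delta\varphi)\,\ep=-\oint\varphi(\psi)\,\delta\ep .
\]
Combining the two identities, we find
\[
\oint\varphi^B\delta(j_B\ep)=\delta J_\Delta-\oint j(\delta\varphi)\ep
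=\delta J_\Delta+\oint\varphi(\psi)\,\delta\ep .
\]
We insert this and (\ref{evol}) into (\ref{alpha}), and the terms in $\varphi(\psi)$ cancel. The
statement about $\U$ follows from Lemma \ref{L1}.
\end{proof}

The second term of $\kappa$ in (\ref{evol}) only compensates for the tilt of $\Sigma$. Suppose that
$l$ has constant surface gravity. Choose $N$ on $\Delta$ with $l(N)=0$ and such that $j=\bar j$,
which is always possible. Then $\kappa=\kappa_0$ is that surface gravity, and $\xi=l-\Omega\varphi$
has the usual form. For rigidly rotating horizons with a fixed $\varphi$, Theorem \ref{T2} reduces
to the first law of \cite{AFR}.

The next result shows that $\U$ cannot be enlarged. It allows the neighbouring horizons to rotate
in any way, uniformly or not.

\begin{theorem}\label{T3}
Let $D\in\D$, let $\varphi$ be an axial field, and let $\Omega\ne0$. There is a geometric
Hamiltonian evolution on an invariant neighbourhood of $D$ with $W(D)=\Omega\varphi$ if and only if
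$D$ is dipolar and $\pm\varphi$ is the field (\ref{phi}).
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{T2} with $\mathsf E=\pm\Omega J_\Delta$. For necessity,
Theorem \ref{T1} shows that $\varphi$ preserves $\ep$ and $w$.

Suppose that $w$ has a degenerate critical point $P$. Choose coordinates at $P$ in which the
Hessian of $w$ is $\eta\operatorname{diag}(0,\lambda)$, with $\lambda\ge0$ and $\eta=\pm1$. Take a
function $f$ of zero mean with $df(P)=0$ and Hessian $\eta\operatorname{diag}(-1,1)$ at $P$. Solve
$d\gamma=f\ep$ and replace $\omega$ by $\omega-8\pi s\gamma$. The vorticity becomes $w_s=w+sf$. For
$s>0$ it has a critical point at $P$ whose Hessian $H_s$ is non-degenerate and indefinite.

For small $s>0$, Theorem \ref{T1} gives $W_s(w_s)=0$. Differentiating once at $P$, we get
$H_sW_s(P)=0$, so $W_s(P)=0$. Differentiating twice, we get $L_s^TH_s+H_sL_s=0$, where $L_s$ is the
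linearization of $W_s$ at $P$. Thus $L_s$ is an infinitesimal boost and $\det L_s\le0$. In the
limit $s\to0$, the field $\Omega\varphi$ has a zero at $P$ with non-positive determinant. This is
impossible, because the determinant at its zeros is $\Omega^2$.

All critical points of $w$ are therefore non-degenerate. Being isolated, they are fixed by the flow
of $\varphi$, so there are exactly two of them. Hence $D\in\U$, and Lemma \ref{L1} identifies
$\varphi$.
\end{proof}

\subsection{Kerr-Newman horizons}

Take $a\geq0$ and choose units in which the horizon radius is $r_+=1$. Put
\[
t=a^2,\qquad R^2=1+t,\qquad y=a\cos\vartheta,\qquad z=y^2,\qquad s=1+z .
\]
Then $2M=R^2+Q^2$ and $t+Q^2\le1$. Up to an exact term in $\omega$, the horizon data are
\begin{gather*}
\ep=R^2\sin\vartheta\,d\vartheta\wedge d\phi,\qquad \sigma=\frac{Q(1-z)}{s^2},\qquad
\hat A=\frac{Qa\sin^2\vartheta}{s}\,d\phi,\\
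\omega=-a\sin^2\vartheta\Big(\frac{R^2}{s^2}+\frac{1-M}{s}\Big)d\phi .
\end{gather*}
Using $a^2\sin^2\vartheta=R^2-s$, we find
\[
8\pi a\,j_\phi=(R^4-4Q^2)\Big(\frac1{s^2}-\frac1{2s}\Big)
+Q^2R^2\Big(\frac4{s^3}-\frac2{s^2}-\frac1{2s}\Big)+\text{const}.
\]
Hence $w=G(y)/2A_\Delta$, where
\begin{equation}
G=(R^4-4Q^2)\,U+Q^2R^2\,V,\qquad U=\frac{y(3-z)}{s^3},\qquad V=\frac{y(15-10z-z^2)}{s^4}.
\label{G}
\end{equation}

Let $\mathsf M$ be the Kerr-Newman mass as a function of area, angular momentum and charge:
\begin{equation}
\mathsf M^2=\frac{A_\Delta}{16\pi}(1+p)^2+\frac{4\pi J_\Delta^2}{A_\Delta},\qquad
p=\frac{4\pi Q_\Delta^2}{A_\Delta}. \label{CR}
\end{equation}

\begin{corollary}\label{C2}
Consider a Kerr-Newman horizon with $a>0$. Its stationary evolution extends to a geometric
Hamiltonian evolution on all nearby horizons if and only if $G'>0$ on $[0,a]$. For $Q=0$ this
condition is $a<M/\sqrt2$. For every $Q$ it holds when $a\le r_+/5$.
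\end{corollary}

\begin{proof}
The function $G$ is odd and $G'(0)>0$. So the horizon is dipolar exactly when $G'>0$ on $[0,a]$.
If this fails, Theorem \ref{T3} excludes an extension. If it holds, the field (\ref{phi}) is
$\partial_\phi$, and Theorem \ref{T2} with $\mathsf E=\mathsf M$ provides one.

Differentiation gives
\begin{gather*}
U'=\frac{3(1-6z+z^2)}{s^4},\qquad V'=\frac{3(5-45z+15z^2+z^3)}{s^5},\\
V'-4U'=\frac{3(1-25z+35z^2-3z^3)}{s^5}.
\end{gather*}
For $Q=0$ the first zero of $G'$ is at $y=\sqrt2-1=\tan(\pi/8)$. The ratio $a/M=2a/(1+a^2)$ is
increasing on $[0,1]$ and equals $1/\sqrt2$ at $a=\tan(\pi/8)$. In general
$G'=R^4U'+Q^2(V'-4U')+Q^2tV'$, and $U'$, $V'-4U'$, $V'$ are all positive for $z\le1/25$.
\end{proof}

\section{Arbitrary horizons}

By Theorem \ref{T3}, uniform rotation cannot be kept outside $\U$. Theorem \ref{T1} still allows a
differential rotation along the level curves of $w$. We obtain one from the scale-invariant
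enstrophy
\[
Z=A_\Delta\oint w^2\ep ,
\]
which is one of the Casimirs of \cite{DFMS} in the vacuum case. The main point is that $Z$, together
with the area and the charge, determines the spin of a Kerr-Newman horizon.

\subsection{Enstrophy of the Kerr-Newman horizon}

On a Kerr-Newman horizon $Q^2=pR^2$, and (\ref{G}) gives
\[
Z(t,p)=\frac1{4a}\int_0^aG^2dy=\frac14\int_0^1G(ax)^2dx .
\]
This is a smooth function of $(t,p)$ near the square $[0,1]^2$, which contains the whole
Kerr-Newman range. It vanishes at $t=0$.

\begin{lemma}\label{L2}
$\partial Z/\partial t>0$ on $[0,1]^2$.
\end{lemma}

\begin{proof}
Write
\[
G=R^2U\,(R^2-4p+pR^2\rho),\qquad \rho=\frac VU=\frac{15-10z-z^2}{(3-z)(1+z)} .
\]
Clearing denominators shows that, for $0\le z\le1$,
\[
5-8z\le\rho\le5,\qquad (1+z)\rho\ge5-3z .
\]
For $z\le t$ the last inequality gives $R^2-4p+pR^2\rho\ge1+t+p(1-3t)\ge0$. So $G\ge0$ on $[0,a]$.
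At fixed $y$ and $p$ we have $a\,\partial_aG=4tG/R^2+8tpU\ge4tG/R^2$. Consequently
\begin{equation}
2t\,\frac{\partial Z}{\partial t}=a\,\frac{\partial Z}{\partial a}
\ge\frac{G(a)^2}4-\frac{1-7t}{1+t}\,Z . \label{dZ}
\end{equation}
Since $Z>0$ for $t>0$, this proves the claim for $t>1/7$.

Let $0<t\le1/7$ and put $B=R^2-4p+5pR^2$. Then $B\geq1$ and $B\ge2pR^2$. From $\rho\le5$ and
$U\le3y$ we get $Z\le\frac34R^4B^2t$. From $\rho\ge5-8z$ we get
\[
G(a)\ge R^2B\,\frac{a(3-t)(1-4t)}{(1+t)^3}.
\]
Inequality (\ref{dZ}) becomes
\[
\frac{\partial Z}{\partial t}\ge\frac{R^4B^2}{8(1+t)}
\Big[\frac{(3-t)^2(1-4t)^2}{(1+t)^5}-3(1-7t)\Big],
\]
and by continuity this also holds at $t=0$. On $[0,1/7]$ we have $(3-t)^2(1-t)>3(1+t)^5$. Indeed
the left side decreases, the right side increases, and at $t=1/7$ they are $2400/343>6$ and
$3(8/7)^5<6$. We also have $(1-4t)^2\ge(1-t)(1-7t)$. The bracket is therefore positive.
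\end{proof}

By Lemma \ref{L2}, the map $(t,p)\mapsto(Z,p)$ is a diffeomorphism of a neighbourhood of the square
onto its image. The ratio $t/Z$ is smooth and positive on the square. Hence there is a smooth
positive function $\zeta$ on $\mathbb R^2$ such that $t=\zeta(Z,p)\,Z$ on every Kerr-Newman horizon.
We fix such a function and define, on all of $\D$,
\begin{equation}
\mathcal J_\Delta=\frac{A_\Delta}{8\pi}\,(1+p)\sqrt{\zeta(Z,p)\,Z}. \label{calJ}
\end{equation}
This vanishes only when $w\equiv0$. On a Kerr-Newman horizon it equals $|a|(R^2+Q^2)/2=|a|M$.

\subsection{Energy for arbitrary horizons}

\begin{theorem}\label{T4}
There is a geometric Hamiltonian evolution on the whole space $\D$ with energy
$E_\Delta=\mathsf M(A_\Delta,\mathcal J_\Delta,Q_\Delta)$. This energy equals the mass on every
Kerr-Newman horizon, extremal ones included. At every horizon with $w\not\equiv0$, and for every
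variation,
\[
\alpha=\delta E_\Delta=\frac{\kappa_0}{8\pi}\,\delta A_\Delta+\Omega\,\delta\mathcal J_\Delta
+\Phi_0\,\delta Q_\Delta ,
\]
where $\kappa_0/8\pi$, $\Omega$, $\Phi_0$ are the partial derivatives of $\mathsf M$. If
$w\equiv0$, the same formula holds without the term in $\Omega$.
\end{theorem}

\begin{proof}
The function $\mathsf M$ depends on $\mathcal J_\Delta$ only through its square. So $E_\Delta$ is a
smooth function $\mathsf E(A_\Delta,Z,Q_\Delta)$ on all of $\D$.

Define $X$ by $i_X\ep=dw$. From (\ref{defs}) we have $(\delta w)\ep=d\,\delta j-w\,\delta\ep$.
Together with (\ref{parts}) this gives
\[
\delta\oint w^2\ep=\oint\big[2\,\delta j(X)\,\ep-w^2\delta\ep\big]
=\oint\big[2X^B\delta(j_B\ep)-(w^2+2j(X))\,\delta\ep\big].
\]
Denoting the partial derivatives of $\mathsf E$ by subscripts, set
\[
W=2A_\Delta\mathsf E_Z\,X,\qquad \Phi=\mathsf E_Q,\qquad
\frac\kappa{8\pi}=\mathsf E_A+\mathsf E_Z\Big(\frac Z{A_\Delta}-A_\Delta w^2-2A_\Delta\,j(X)\Big).
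\]
This evolution is smooth and geometric, and (\ref{alpha}) gives $\alpha=\delta E_\Delta$. The stated
form of $\delta E_\Delta$ is the chain rule, with $\delta Z=0$ when $w\equiv0$. The value on
Kerr-Newman horizons follows from (\ref{CR}) and (\ref{calJ}).
\end{proof}

In this evolution the angular velocity changes from one level curve of $w$ to another, and the
function $\kappa$ is in general not constant. The constants in Theorem \ref{T4} are the
thermodynamic conjugates of $A_\Delta$, $\mathcal J_\Delta$ and $Q_\Delta$. Moreover, on a distorted
axisymmetric horizon $\mathcal J_\Delta$ generally differs from $|J_\Delta|$. Some such difference
cannot be avoided.

\begin{corollary}\label{C3}
No geometric Hamiltonian evolution on $\D$ has energy $\mathsf M(A_\Delta,J_\Delta,Q_\Delta)$ on
all rigidly rotating horizons.
\end{corollary}

\begin{proof}
Suppose that one does, and take a Kerr horizon with $a\ge M/\sqrt2$. There $W$ is axisymmetric,
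because the evolution is geometric. Varying only $\omega$, by an axisymmetric form, we obtain
$\oint\delta j(W-\Omega\,\partial_\phi)\,\ep=0$ with $\Omega=\partial\mathsf M/\partial J_\Delta\neq0$.
Choose for $\delta j$ the metric dual of $W-\Omega\,\partial_\phi$. Then $W=\Omega\,\partial_\phi$.
Since this horizon is not dipolar, Theorem \ref{T3} gives a contradiction.
\end{proof}

\section{Conclusions}

The first law does not need an isometry of the horizon. For a uniformly rotating evolution it needs
a rotation that preserves the area form and the vorticity, and such a rotation is also sufficient.
On the open set of dipolar horizons this rotation exists automatically and is unique up to sign, so
integrability itself selects the angular momentum (\ref{gini}). This gives a first law for every
small distortion of a Kerr horizon with $0<|a|<M/\sqrt2$, and of a Kerr-Newman horizon with
$0<|a|\le r_+/5$. For faster Kerr horizons the stationary evolution has no geometric Hamiltonian
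extension to all nearby horizons. Differential rotation gives a first law on every horizon.

We have worked with spherical sections, zero magnetic charge and the gauge $\dv\hat A=0$. The
negative results refer to the canonical symplectic form and to unrestricted variations of the
horizon data. They do not conflict with first laws on smaller phase spaces, or with laws for
physical processes such as that of \cite{APS}. The energy in Theorem \ref{T4} is one of many
possible choices, and we make no claim about the sign of $\kappa_0$ far from the Kerr-Newman family.
Magnetic charge and higher dimensions remain to be treated.

\begin{thebibliography}{99}
\bibitem{AFR} G. Allemandi, M. Francaviglia, M. Raiteri, \emph{The first law of isolated horizons
via Noether theorem}, Class. Quantum Grav. \textbf{19} (2002) 2633.
\bibitem{ABL} A. Ashtekar, C. Beetle, J. Lewandowski, \emph{Mechanics of rotating isolated
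horizons}, Phys. Rev. D \textbf{64} (2001) 044016.
\bibitem{Booth} I. Booth, \emph{Metric-based Hamiltonians, null boundaries and isolated horizons},
Class. Quantum Grav. \textbf{18} (2001) 4239.
\bibitem{CJK} E. Czuchry, J. Jezierski, J. Kijowski, \emph{Dynamics of gravitational field within a
wave front and thermodynamics of black holes}, Phys. Rev. D \textbf{70} (2004) 124010.
\bibitem{KLP} M. Korzy\'nski, J. Lewandowski, T. Paw{\l}owski, \emph{Mechanics of multidimensional
isolated horizons}, arXiv:gr-qc/0412108.
\bibitem{CW} G. B. Cook, B. F. Whiting, \emph{Approximate Killing vectors on $S^2$},
arXiv:0706.0199.
\bibitem{Korz} M. Korzy\'nski, \emph{Quasi-local angular momentum of non-symmetric isolated and
dynamical horizons from the conformal decomposition of the metric}, arXiv:0707.2824.
\bibitem{AKKL} A. Ashtekar, N. Khera, M. Kolanowski, J. Lewandowski, \emph{Non-expanding horizons:
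multipoles and the symmetry group}, JHEP \textbf{01} (2022) 028.
\bibitem{APS} A. Ashtekar, D. E. Paraizo, J. Shu, \emph{Thermodynamics of dynamical black holes
beyond perturbation theory}, arXiv:2604.00170.
\bibitem{Torres} R. Torres, \emph{An analogue first law for general closed marginally trapped
surfaces}, arXiv:2603.11422.
\bibitem{DFMS} W. Donnelly, L. Freidel, S. F. Moosavian, A. J. Speranza, \emph{Gravitational edge
modes, coadjoint orbits, and hydrodynamics}, arXiv:2012.10367.
\bibitem{Shepherd} T. G. Shepherd, \emph{Symmetries, conservation laws, and Hamiltonian structure
in geophysical fluid dynamics}, Adv. Geophys. \textbf{32} (1990) 287.
\bibitem{RT} T. Regge, C. Teitelboim, \emph{Role of surface integrals in the Hamiltonian
formulation of general relativity}, Ann. Phys. \textbf{88} (1974) 286.
\bibitem{Racz} I. R\'acz, \emph{Stationary black holes as holographs II}, arXiv:1307.1683.
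\bibitem{LP} J. Lewandowski, T. Paw{\l}owski, \emph{Neighbourhoods of isolated horizons and their
stationarity}, arXiv:1404.7836.
\bibitem{CV} Y. Colin de Verdi\`ere, J. Vey, \emph{Le lemme de Morse isochore}, Topology
\textbf{18} (1979) 283.
\bibitem{Whitney} H. Whitney, \emph{Differentiable even functions}, Duke Math. J. \textbf{10}
(1943) 159.
\bibitem{Smale} S. Smale, \emph{Diffeomorphisms of the 2-sphere}, Proc. Amer. Math. Soc.
\textbf{10} (1959) 621.
\bibitem{Thurston} W. Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math.
Soc. \textbf{80} (1974) 304.
\end{thebibliography}

\end{document}
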